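# An elementary proof that $a^x+b^y=c^z$ has at most two solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyazaki and Pink proved that for coprime $a,b,c>1$ the equation $a^x+b^y=c^z$ has at most two solutions in positive integers, unless $\{a,b\}=\{3,5\}$ and $c=2$. Their proof uses linear forms in logarithms, many solved cases of the generalized Fermat equation, and extensive computation. We give a short, self-contained proof that uses none of these and can be checked by hand.

## 1. Introduction

**Theorem** (Miyazaki–Pink [MP]). *Let $a,b,c>1$ be coprime integers. The equation*
$$a^x+b^y=c^z$$
*has at most two solutions in positive integers, unless $(a,b,c)$ is $(3,5,2)$ or $(5,3,2)$. In those cases it has exactly three, given by $3+5=2^3$, $3^3+5=2^5$ and $3+5^3=2^7$.*

The bound is sharp: for $r\ge2$, the triple $(2,2^r-1,2^r+1)$ has the solutions $(1,1,1)$ and $(r+2,2,2)$.

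**Previous work.** An absolute bound for the number of solutions follows from Beukers and Schlickewei [BS]. Bennett [B] proved the bound two for $a^x-b^y=c$. Using quadratic fields, Scott [S] proved the theorem for $c=2$, and Scott and Styer [SS] proved it for odd $c$. Using Baker's method, Hu and Le [HL] proved it for $\max(a,b,c)>10^{62}$.

Miyazaki and Pink settled the remaining cases. Besides [S], [SS] and [HL], they use complex and $2$-adic linear forms in logarithms, Mihăilescu's theorem, results on generalized Fermat equations (including Wiles's theorem), and up to 25 hours of computer time. I know of no other proof for general even $c$. The recent paper [MSS] still refers to [MP] for the theorem.

**What is new.** We give a new proof of the full theorem. It assumes no result on Diophantine equations. Its tools are ideals in imaginary quadratic fields, $p$-adic binomial series, Minkowski's convex body theorem in the plane, and a textbook bound for Jacobi polynomials. The only enumeration concerns numbers up to $10^4$, and it is printed in full in Section 4.

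The main point is the following. Attach to each solution the number $u=-a^x/b^y$, which is congruent to $1$ modulo $c^z$. Suppose $c$ is even and there are three solutions. We show that for each divisor $N$ of $c$ there is a relation
$$u_3u_2^{\,s}=w^N,\qquad w\in\mathbb Q.$$
Then $w$ has small height, but it is extremely close to $u_2^{s/N}$ at the primes dividing $c$. The Padé approximants to $(1+t)^{s/N}$ show that this is impossible once $c^{z_2}>10^4$. So no upper bound for the third solution is needed.

**Credit for the ingredients.** Lemma 2(b) is a variant of the gap principles in [HL] and [MP]. Here it is used to produce an $N$-th power, and not only an inequality. Applying Padé approximants to binomial functions is the method of Thue and Siegel, which was used for unit equations in [E] and [BS]. Section 3 treats $c$ odd or a power of $2$. It is a compact version of the Størmer-type argument of [S] and [SS], included to make the proof complete.

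## 2. The group generated by three solutions

If there is a solution, then $a,b,c$ are pairwise coprime. We write a solution as $A+B=C$, where $(A,B,C)=(a^x,b^y,c^z)$. It is determined by
$$u=-A/B=1-C/B.$$

For a nonzero rational $w=X/Y$ in lowest terms, put $\|w\|=|X|+|Y|$. We write $w\equiv1\pmod M$ if $M\mid X-Y$. These $w$ form a multiplicative group.

We use the standard formula
$$v_p(w^n-1)=v_p(w-1)+v_p(n)\qquad(w\in1+p\mathbb Z_p).\tag{1}$$
When $p=2$ and $n$ is even, it requires $w\equiv1\pmod 4$.

From now on, suppose there are three distinct solutions $A_i+B_i=C_i$, with exponents $(x_i,y_i,z_i)$ and $z_1\le z_2\le z_3$. Let
$$\Gamma=\langle u_1,u_2,u_3\rangle\subset\mathbb Q^\times .$$
Every element of $\Gamma$ is congruent to $1$ modulo $C_1$. Hence
$$\|w\|\ge C_1\ge5\qquad\text{for all } w\in\Gamma,\ w\ne1.\tag{2}$$

**Lemma 1.** *The group $\Gamma$ is free abelian of rank $2$. No $u_i$ is a proper power in $\Gamma$, and any two of the $u_i$ are independent. For some $i\ne j$, the quotient $u_j/u_i$ is a square in $\Gamma$.*

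*Proof.* By (2), $-1\notin\Gamma$. So the map $\pm a^xb^{-y}\mapsto(x,y)$ embeds $\Gamma$ in $\mathbb Z^2$.

Suppose $u_i=w^\ell$ with $w\in\Gamma$ and $\ell$ prime. Then $\ell$ is odd and $w=-X/Y$, where $X,Y\ge2$ and $X^\ell+Y^\ell=C_i$. By (1), $C_i$ divides $\ell(X+Y)$. This is impossible, since $C_i\ge2^{\ell-1}(X+Y)>\ell(X+Y)$.

Thus the $u_i$ are primitive elements of $\Gamma$. No two are equal or inverse to each other, so any two are independent. Finally, the negative elements of $\Gamma$ form just two of the four cosets of $\Gamma^2$, and all three $u_i$ are negative. ∎

**Lemma 2.** *Let $c$ be even, and let $m=[\Gamma:\langle u_2,u_3\rangle]$.*

*(a) We have $z_1<z_2$, and $u_3/u_2$ is a square in $\Gamma$.*

*(b) The index $m$ is divisible by $2(c/2)^{z_2-z_1}$, and hence by $c$.*

*(c) If $N\mid c$ and $N\ge3$, then $u_3u_2^{\,s}=w^N$ for some $w\in\Gamma\setminus\{1\}$ and some integer $s$ coprime to $N$ with $|s|<N/2$.*

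*(d) We have $\displaystyle m<\frac{4\log C_2\,\log C_3}{3\log^2(C_1/2)}$.*

*Proof.* (a) By Lemma 1, $u_j/u_i=w^2$ for some $i\neq j$ and $w\in\Gamma$. Put $e=v_2(C_1)\ge 1$. Then $w^2\equiv1\pmod{2^{e+1}}$. Also, $u_l\equiv1\pmod{2^{e+1}}$ exactly when $z_l>z_1$. So either both $z_i$ and $z_j$ exceed $z_1$, which is the assertion, or $C_i=C_j=C_1$.

In the latter case we may assume $A_j>A_i$ and $B_j<B_i$. Then $w^2=(A_j/A_i)(B_i/B_j)$ is an integer strictly between $1$ and $(C_1/2)^2$. This contradicts (2).

(b) We have $u_1^m\equiv1\pmod{C_2}$. By (1), $v_p(m)\ge(z_2-z_1)v_p(c)$ for every odd $p\mid c$. The same holds for $p=2$ if $4\mid c$. In all cases $m$ is even, by (a).

(c) Complete $u_2$ to a basis $u_2,\gamma$ of $\Gamma$. Then $u_3=u_2^{\,r}\gamma^{\pm m}$, and $\gcd(r,m)=1$ because $u_3$ is primitive. Since $N\mid m$, we may take for $s$ the residue of $-r$ modulo $N$ of least absolute value.

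(d) Send $w=\pm a^xb^{-y}=X/Y$ to $(\alpha,\beta)=(x\log a,\,y\log b)$. The image of $\Gamma$ is a plane lattice, of covolume $\Delta$ say, and
$$\log\max(|X|,|Y|)=\max(|\alpha|,|\beta|,|\alpha-\beta|).$$
Put $h=\log(C_1/2)$. The open hexagon on which the right side is less than $h$ has area $3h^2$. By (2), it contains no nonzero lattice point. Minkowski's theorem gives $3h^2\le4\Delta$. On the other hand,
$$m\Delta=|\log A_2\log B_3-\log A_3\log B_2|<\log C_2\log C_3.\qquad∎$$

## 3. The case where $c$ is odd or a power of $2$

**Proposition 3** (essentially Scott [S]). *Let $c$ be odd or a power of $2$. Let $A+B=C$ and $A'+B'=C'$ be distinct solutions with $u'=uw^2$, where $w\in\mathbb Q$ and $v_p(w-1)>v_p(2)$ for all $p\mid c$. Then, up to interchanging $a$ and $b$, both solutions lie in the same row of the following list:*
$$\begin{array}{lll}
3+5=8,&27+5=32,&3+125=128;\\
3+13=16,&243+13=256;\\
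3+10=13,&2187+10=2197.
\end{array}$$

*Proof.* **Step 1: both solutions come from powers of one number.** In the imaginary quadratic field $K=\mathbb Q(\omega)$, where $\omega=\sqrt u$, put
$$\theta=\frac{1+\omega}{1-\omega},\qquad \theta'=\frac{1+w\omega}{1-w\omega}.$$
Both have norm $1$. The rational number $\theta+\theta^{-1}=2(B-A)/C$ has denominator $D=C$ if $c$ is odd, and $D=C/4\geq 2$ otherwise. Hence $|v_{\mathfrak p}(\theta)|=v_{\mathfrak p}(D)$ for every prime $\mathfrak p$ of $K$. The same holds for $\theta'$ and the corresponding $D'$. Assume $C\le C'$, and write $D=d^j$ and $D'=d^k$ with $d\ge2$ and coprime $j\le k$.

Write $\alpha\sim\beta$ at $\mathfrak p$ if $v_{\mathfrak p}(\alpha/\beta-1)>v_{\mathfrak p}(2)$. This equivalence relation respects products, and $1\not\sim-1$.

Let $\mathfrak p\mid c$. Since $\omega=(\theta-1)/(\theta+1)$, we have $\omega\sim-1$ if $v_{\mathfrak p}(\theta)>0$, and $\omega\sim1$ if $v_{\mathfrak p}(\theta)<0$. The same holds for $w\omega$ and $\theta'$. As $w\sim1$, the valuations of $\theta$ and $\theta'$ have the same sign. Therefore $\zeta=\theta^k/\theta'^{\,j}$ is a unit of $K$, and so a root of unity.

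Next,
$$\theta-1=\frac{2\omega}{1-\omega},\qquad\theta+1=\frac2{1-\omega}.$$
So $\theta\sim1$ at the primes dividing $a$, and $\theta\sim-1$ at those dividing $b$. The same holds for $\theta'$.

For the moment assume, by symmetry, that $3\nmid a$. If $\zeta\ne1$, then $\zeta-1$ divides $2$ or $3$. This contradicts $\zeta\sim1$ at a prime dividing $a$. So $\zeta=1$. At a prime dividing $b$ we now get $(-1)^k\sim(-1)^j$, so $j$ and $k$ are both odd.

Choose integers $r,r'$ with $rj+r'k=1$, and put $\eta=\theta^r\theta'^{\,r'}$. Then
$$\theta=\eta^j,\qquad\theta'=\eta^k.$$
In particular $j<k$. Since $r+r'$ is odd, $\eta\sim1$ at the primes dividing $a$, and $\eta\sim-1$ at those dividing $b$. Interchanging $a$ and $b$ just changes the signs of $\theta,\theta',\eta$, so we can drop the assumption $3\nmid a$.

**Step 2: two integer sequences.** For $e\ge1$, the rational number $\eta^e+\eta^{-e}$ lies in $(-2,2)$ and has denominator $d^e$. Thus
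$$S_e=d^e(2-\eta^e-\eta^{-e}),\qquad T_e=d^e(2+\eta^e+\eta^{-e})$$
are positive integers coprime to $d$, with sum $4d^e$. We have
$$(S_j,T_j)=(\kappa A,\kappa B),\qquad(S_k,T_k)=(\kappa A',\kappa B'),$$
where $\kappa=4$ if $c$ is odd and $\kappa=1$ otherwise.

By Step 1, every prime factor of $a$ divides $S_1$, and every prime factor of $b$ divides $T_1$. If $c$ is odd, then $ab$ is even, so $S_1$ and $T_1$ are both even. Hence:

$(*)$ Every prime factor of $S_jS_k$ divides $S_1$, and every prime factor of $T_jT_k$ divides $T_1$.

**Step 3: $j,k\in\{1,3,5\}$.** Suppose $e\ell$ divides $j$ or $k$, where $\ell=2h+1$ is prime. Define $f\in\mathbb Z[Y]$, of degree $h$, by
$$f(2-X-X^{-1})=X^{-h}+\dots+X^h.$$
Then $f(0)=\ell$ and $f(Y)\equiv(-Y)^h\pmod\ell$. Moreover,
$$S_{e\ell}=S_eF^2,\qquad T_{e\ell}=T_eG^2,$$
where $F=d^{eh}f(S_e/d^e)$ and $G=d^{eh}f(T_e/d^e)$ are integers.

Iterating this identity shows that $S_1\mid S_e$ and $S_{e\ell}\mid S_jS_k$. By $(*)$, every prime factor of $F$ divides $S_e$. But $F\equiv\ell d^{eh}\pmod{S_e}$. So $|F|$ is a power of $\ell$, and $|F|=1$ unless $\ell\mid S_e$. The same holds for $G$ and $T_e$.

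The prime $\ell$ cannot divide both $S_e$ and $T_e$. Suppose, by symmetry, that $\ell\nmid T_e$. Then $|G|=1$ and
$$S_eF^2+T_e=(S_e+T_e)d^{2eh},$$
so $|F|>d^{eh}$. Hence $\ell\mid S_e$ and $\ell^3\mid S_{e\ell}$.

If $\ell\ge5$ or $\ell^2\mid S_e$, then $F\equiv\ell d^{eh}\pmod{\ell^2}$. In that case $d^{eh}<|F|=\ell$, which forces $d^e=2$ and $\ell\le5$. We have proved:

* in all cases, $\ell\le5$ and $\ell^3\mid S_{e\ell}T_{e\ell}$;
* if $d^e>2$, then $\ell=3$ and $9\nmid S_eT_e$.

If $j$ or $k$ were composite, it would therefore be divisible by $9$. The choices $(e,\ell)=(1,3)$ and $(3,3)$ would then contradict each other. So $j,k\in\{1,3,5\}$.

**Step 4: the list.** If $d=2$, then $\kappa=1$, and $S_1,T_1$ are odd numbers greater than $1$ with sum $8$. Up to order, $(S_e,T_e)$ equals $(3,5)$, $(27,5)$, $(3,125)$ for $e=1,3,5$. This is the first row.

If $d>2$, then $(j,k)=(1,3)$ and $f(Y)=3-Y$. Up to order, we have $v_3(S_1)=1$ and
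$$G=S_1-d=\pm1,\qquad F=3d-S_1.$$
Here $A'/A=F^2>1$ is a power of $3$. So $a$ is a power of $3$, and $A=3$. Thus $(S_1,d)$ is $(3,4)$, $(12,13)$ or $(12,11)$. The first two pairs give the second and third rows. The last gives $F=21$, which is not a power of $3$. ∎

**Proof of the theorem when $c$ is a power of $2$.** Here $8\mid C_1$. By Lemma 2(a), Proposition 3 applies to the second and third solutions, and $C_2>C_1\ge a+b$. The first entry of each row has $C=a+b$. So these two solutions must be $27+5=32$ and $3+125=128$. Thus $(a,b,c)=(3,5,2)$, up to the order of $a$ and $b$. The only solution with $C_1<32$ is $3+5=8$. Hence any three solutions are the three stated in the theorem. ∎

**Proof of the theorem when $c$ is odd.** By Lemma 1 and Proposition 3, we may assume that $(a,b,c)=(3,10,13)$. Let $(x,y,z)\ne(1,1,1)$ be a solution. Modulo $13$, we have $10\equiv-3$, and $3$ has order $3$. So $y$ is odd and $3\mid x-y$.

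If $x$ is even, then $x-y\equiv3\pmod6$. This gives $7\mid3^x+10^y$, which is false. So $x$ is odd, and $3^{x-1}10^{1-y}$ is a square $w^2\equiv1\pmod{13}$. Choose the sign of $w$ so that $w\equiv1\pmod{13}$. Applying Proposition 3 to this solution and $3+10=13$ gives $(x,y,z)=(7,1,3)$. So there are only two solutions. ∎

## 4. Small values

From now on, **$c$ is even and not a power of $2$**, and we seek a contradiction. The numbers $a,b$ are odd, and $z_1<z_2$ by Lemma 2(a).

**Lemma 4.** *We have $C_2>10^4$.*

*Proof.* Suppose $C_2\le10^4$. The odd perfect powers below $10^4$ that are not squares are
$$27,\ 125,\ 243,\ 343,\ 1331,\ 2187,\ 2197,\ 3125,\ 3375,\ 4913,\ 6859,\ 9261.\tag{3}$$

**Case 1: $z_2=2$.** Here $A_1+B_1=c\le100$ and $A_2+B_2=c^2$. Assume $A_1<B_1$. Then $B_2<4B_1^2$ and $B_2\equiv B_1^2\pmod a$.

If $B_2\ge B_1^2$, then $B_2/B_1^2$ is $1$ or $3$. The congruence excludes $3$. The value $1$ gives $A_2/A_1=A_1+2B_1$, so $a\mid2B_1$, which is also impossible. Hence $y_2<2y_1$. It follows that $A_2>A_1^2$, and then that
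$$A_1\mid b^{\,2y_1-y_2}-1.$$

Suppose $y_2>y_1$. Then $1<b^{2y_1-y_2}<100/b$, so this power is $3$, $5$, $7$, $9$ or $27$. As $A_1>1$ is odd, $(A_1,B_1,B_2)$ is $(3,49,343)$ or $(13,81,243)$. Then $A_2$ is $2361$ or $8593$, respectively, and this is not a power of $a$.

Suppose $y_2\le y_1$. Then $0<c^2-A_2<c$, so $A_2$ is in (3) and $c=\lceil\sqrt{A_2}\,\rceil$. The corresponding values of $c$ are
$$6,\ 12,\ 16,\ 19,\ 37,\ 47,\ 47,\ 56,\ 59,\ 71,\ 83,\ 97.$$
Only $6$, $12$ and $56$ are even and not powers of $2$. The first two violate $c^2-A_2<c$. The third gives $a=5$ and $b=11$, but $56-11$ is not a power of $5$.

In the remaining cases $z_2\ge3$, so $C_2$ is one of
$$216,\ 1000,\ 1296,\ 1728,\ 2744,\ 5832,\ 7776,\ 8000,\ 10000.\tag{4}$$

**Case 2: $z_2\ge3$ and $x_2,y_2\ge2$.** Modulo $8$, the pair $\{A_2,B_2\}$ is $\{3,5\}$ or $\{1,7\}$.

In the first case both terms are in (3). The possible sums up to $10^4$ are shown below, and none is in (4).

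| $+$ | 27 | 243 | 1331 | 2187 | 6859 |
|---|---|---|---|---|---|
| **125** | 152 | 368 | 1456 | 2312 | 6984 |
| **2197** | 2224 | 2440 | 3528 | 4384 | 9056 |
| **3125** | 3152 | 3368 | 4456 | 5312 | 9984 |
| **9261** | 9288 | 9504 | | | |

In the second case one term is $3375$ or $343$. No number in (4) above $3375$ is coprime to $3375$. So one term is $343$, and $C_2\neq2744$ by coprimality. The other term is then one of
$$657,\ 953,\ 1385,\ 5489,\ 7433,\ 7657,\ 9657.$$
None of these is a square or is in (3).

**Case 3: $z_2\ge3$ and, say, $y_2=1$.** Then $B_2=b<C_1\le C_2/c$. So $A_2$ is a perfect power, coprime to $c$, between $C_2-C_2/c$ and $C_2$. The first three columns below list all possibilities.

| $C_2$ | $A_2$ | $b$ | $A_1+b$ |
|---|---|---|---|
| $10^3$ | $31^2$ | 39 | 70 |
| $6^4$ | $35^2$ | 71 | 106 |
| $12^3$ | $41^2$ | 47 | 88 |
| $14^3$ | $51^2$ | 143 | 194 |
| $6^5$ | $19^3$ | 917 | 936 or 1278 |
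| $6^5$ | $83^2$ | 887 | 970 |
| $6^5$ | $85^2$ | 551 | 636 |
| $20^3$ | $89^2$ | 79 | 168 |
| $10^4$ | $21^3$ | 739 | 760 or 1180 |
| $10^4$ | $97^2$ | 591 | 688 |
| $10^4$ | $99^2$ | 199 | 298 |

In each row $b^2>C_2/c$. Hence $C_1=A_1+b$, where $A_1<A_2$ is a power of $a$. But no entry in the last column is a power of $c$. ∎

**Lemma 5.** *If $c\ge10$, then $z_3\ge3z_2$. If $c\equiv2\pmod4$, then $z_2\ge3$.*

*Proof.* Suppose $c\ge10$ and $z_3<3z_2$, and put $g=z_2-z_1$. Since $\log2<\frac13\log c$, parts (b) and (d) of Lemma 2 give
$$2(c/2)^g<\Big(\frac{6z_2}{3z_1-1}\Big)^2.$$
For $z_2=2$ this gives $c<36$, and for $z_2=3$ it gives $c<13$. Both contradict Lemma 4. For $z_2\ge4$, the right side is at most $9$, $24$ or $9(g+1)^2$, according as $g=1$, $g=2$ or $g\ge3$. Each of these is less than $2\cdot5^g$, a contradiction.

Now suppose $c\equiv2\pmod4$ and $z_2=2$. Then $c>100$, so $z_3\ge6$. Hence $u_2\equiv5$ and $u_3\equiv1\pmod8$. This is impossible, since $u_3/u_2$ is a square. ∎

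## 5. Padé approximation

Write $A,B,C$ for $A_2,B_2,C_2$, and put
$$N=\begin{cases}4&\text{if }4\mid c,\\ 6&\text{if }c=6,\\ c/2&\text{otherwise.}\end{cases}$$
In the last case $N$ is odd and $N\ge5$. For $p\mid c$, let $e_p=v_p(C/N)$. We need three facts.

* If $N$ is even, then $4\mid C_1$. For $c=6$, this holds because $C_1\ge5+7$.
* If $p\mid N$, then $e_p\ge2$. This holds because $z_2\ge2$, and $z_2\ge3$ when $4\nmid c$.
* If $N$ is odd, then $p^{e_p}\ge25$ for some $p\mid N$. Indeed, $N^2\mid C/N$, and $N$ has a prime-power divisor at least $5$.

Take $s$ and $w=X/Y$ (in lowest terms) from Lemma 2(c), and put $\nu=s/N$. The pair $(|X|^N,|Y|^N)$ is either $(A_3A^{|s|},B_3B^{|s|})$ or $(A_3B^{|s|},B_3A^{|s|})$. Hölder's inequality, with weights $1/N$, $|\nu|$ and $1-1/N-|\nu|$, gives
$$\|w\|\le2^{\,1-1/N-|\nu|}\,C_3^{1/N}C^{|\nu|}.\tag{5}$$
We now prove a lower bound for $\|w\|$.

### The approximants

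For $n\ge0$, let
$$P_n(t)=\sum_{j=0}^n\binom{n+\nu}{j}\binom{n-\nu}{n-j}(1+t)^j,$$
and let $Q_n$ be the same polynomial with $-\nu$ in place of $\nu$. For $i\ge0$, put
$$r_i=\binom{n+\nu}{i}\binom{2n-i}{n}.$$
Then $r_i=0$ for $n<i\le2n$. We have the classical identities of formal power series
$$P_n=\sum_{i=0}^nr_it^i,\qquad(1+t)^\nu Q_n=P_n+R_n,\quad\text{where } R_n=\sum_{i\ge2n+1}r_it^i.\tag{6}$$
To verify them, take the coefficient of $\xi^n$ in
$$(1+\xi)^{n-\nu}(1+\xi+t\xi)^{n+\nu}\quad\text{and}\quad(1+\xi)^{n-\nu}(1+\xi+t)^{n+\nu}.$$
Expanding in powers of $\xi$ gives $P_n$ and $(1+t)^\nu Q_n$. Expanding first in powers of $t$ gives $\sum_{i\le n}r_it^i$ and $\sum_{i\ge0}r_it^i$.

For $n\ge1$, we have $P_nQ_{n-1}-P_{n-1}Q_n=R_{n-1}Q_n-R_nQ_{n-1}$. The left side has degree at most $2n-1$. The right side has order exactly $2n-1$ at $t=0$, since $\nu\notin\mathbb Z$. Therefore
$$P_nQ_{n-1}-P_{n-1}Q_n\ \text{ is a nonzero constant multiple of }t^{2n-1}.\tag{7}$$

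From now on, evaluate everything at $t=u_2-1=-C/B$. Then
$$|B^nP_n|,\ |B^nQ_n|\le(1+|\nu|)^nC^n.\tag{8}$$
Indeed, $B^nP_n/C^n$ is the value at $x=(B-A)/C\in(-1,1)$ of the Jacobi polynomial
$$y(x)=P_n^{(-\nu,\nu)}(x)=\sum_{j=0}^n\binom{n+\nu}{j}\binom{n-\nu}{n-j}\Big(\frac{x-1}2\Big)^j\Big(\frac{x+1}2\Big)^{n-j}.$$
The bound is then a case of [Sz, Theorem 7.32.1], whose short proof we recall for $n\ge 1$. Jacobi's differential equation is
$$(1-x^2)y''+2(\nu-x)y'+n(n+1)y=0.$$
It shows that $n(n+1)y^2+(1-x^2)y'^2$ has derivative $2(x-2\nu)y'^2$. So on $[-1,1]$ this function, and hence $|y|$, is largest at an endpoint. There $|y|=\binom{n\pm\nu}{n}\le(1+|\nu|)^n$. Replacing $\nu$ by $-\nu$ gives the bound for $Q_n$.

### The lower bound

Put
$$\Lambda_n=B^n(YP_n-XQ_n),\qquad\mu=\prod_{p\mid N}p^{2/(p-1)}.$$
By (7), no two consecutive $\Lambda_n$ vanish.

**Lemma 6.** *Let $n\ge0$ satisfy $C^{2n+1}\le C_3$.*

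*(a) If $N$ is even or $n\le5$, then $\Lambda_n\ne0$.*

*(b) If $\Lambda_n\ne0$, then*
$$C^{n+1}\le N\big(N^2\mu(1+|\nu|)\big)^n\,\|w\|.\tag{9}$$
*If $N=4$ and $n\ge1$, the right side may be halved.*

*Proof.* Put $k=2n+1$. For $p\nmid N$, the binomial coefficients $\binom{n\pm\nu}{i}$ lie in $\mathbb Z_p$. For $p\mid N$ and $i\ge1$, the condition $\gcd(s,N)=1$ gives
$$v_p\Big(\binom{n\pm\nu}{i}t^i\Big)=ie_p-v_p(i!)\ \ge\ ie_p-\frac{i-1}{p-1}\ \ge\ i+1.\tag{10}$$
By the first identity in (6), $B^nP_n$ and $B^nQ_n$ are therefore integers. So is $\Lambda_n$.

Fix $p\mid c$. The same estimates show that $R_n$ and $U=\sum_{i\ge0}\binom\nu it^i$ converge in $\mathbb Z_p$. We have $U^N=u_2^{\,s}$, so $(w/U)^N=u_3$. Both $w$ and $U$ are congruent to $1$ modulo $p$, and modulo $4$ if $p=2$ divides $N$. So (1) gives
$$v_p(U-w)=v_p(C_3/N)\ge ke_p.\tag{11}$$
The inequality is strict if $p\mid N$ and $n\ge1$. Also, by (6),
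$$\Lambda_n=YB^n\big((U-w)Q_n-R_n\big),\tag{12}$$
where $YB^n$ is a $p$-adic unit and $Q_n\in\mathbb Z_p$.

(a) We have $\Lambda_0=Y-X\ne0$, so let $n\ge1$. If $N$ is even, take $p=2$. Otherwise take $p\mid N$ with $p^{e_p}\ge25$. For $j\ge1$, we have $\binom{-1-j}{n}=\pm\binom{n+j}{j}$, so
$$v_p(r_{k+j}t^{k+j})-v_p(r_kt^k)=je_p+v_p\binom{n+j}{j}-v_p(\Pi),$$
where $\Pi=(k+1)\cdots(k+j)$. We claim that this difference is positive.

If $p=2$, the even factors of $\Pi$ are among $2(n+1),\dots,2(n+j)$. The product of these numbers is $2^jj!\binom{n+j}{j}$. So the difference is at least $2j-j-v_2(j!)>0$.

If $p$ is odd, then $n\le5$. Write $\Pi=j!\binom{k+j}{j}$. The $p$-part of $j!$ is less than $2^j$, and $\binom{k+j}{j}\le(k+1)^j\le12^j$. So the $p$-part of $\Pi$ is less than $24^j<p^{je_p}$. This proves the claim.

The first term of $R_n$ therefore determines its valuation. By (11) and (12),
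$$v_p(\Lambda_n)=v_p(R_n)=ke_p-v_p(k!).\tag{13}$$
In particular, $\Lambda_n\ne0$.

(b) By (10)–(12), we have $v_p(\Lambda_n)\ge ke_p-2n/(p-1)$ for $p\mid N$. For the other primes $p\mid c$, we have $v_p(\Lambda_n)\ge ke_p$. Together with (8), this gives
$$(C/N)^{2n+1}\mu^{-n}\le|\Lambda_n|\le(1+|\nu|)^nC^n\|w\|,$$
which is (9). If $N=4$ and $n\ge1$, then (13) gains a factor $2$, because $v_2(k!)=v_2((2n)!)\le2n-1$. ∎

## 6. End of the proof

Let $n\ge0$ be the largest integer with $C^{2n+1}\le C_3$. Then $C_3\le C^{2n+3}/c$. By Lemma 5, $n\ge1$ unless $c=6$. We compare (5) with (9).

**The case $4\mid c$.** Here $N=\mu=4$ and $|\nu|=1/4$. The halved form of (9) gives
$$C^{n+1}\le2\cdot80^n\cdot\sqrt2\,(C^{2n+4}/c)^{1/4},$$
that is,
$$(C/6400)^n\sqrt c\le8.$$
Since $C>10^4$ and $n\ge1$, we get $C\sqrt c\le51200$. So $c$ is $12$, $20$ or $24$. By Lemma 4, $C$ is then at least $12^4$, $20^4$ or $24^3$, respectively. In each case $C\sqrt c>51200$, a contradiction.

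**The case $c=6$.** Here $N=6$, $\mu=12$ and $|\nu|=1/6$. We get
$$C^{n+1}\le6\cdot504^n\cdot2\,C^{(2n+4)/6},$$
that is, $C^{(2n+1)/3}\le12\cdot504^n$. But $C\ge6^6$ by Lemma 4, so the left side is at least $36\cdot1296^n$. This is a contradiction.

**The case $c=2N$ with $N\ge5$ odd.** If $\Lambda_n=0$, then $n\ge6$ and $\Lambda_{n-1}\ne0$, and we replace $n$ by $n-1$. In either event we now have
$$n\ge1,\qquad\Lambda_n\ne0,\qquad C^{2n+1}\le C_3<C^{5(n+1)/2}.$$
The last inequality holds because $2n+3\le\frac52(n+1)$ for $n\ge1$, and $2n+5\le\frac52(n+1)$ for $n\ge5$.

The factor $p^{2/(p-1)}$ equals $3$ for $p=3$, and is less than $p/2$ for $p\ge5$. As $N\ge5$ is odd, this gives $\mu\le N/2$. Also $|\nu|\le\frac12-\frac1c$. Hence
$$N^2\mu(1+|\nu|)<\tfrac34N^3<c^3/10.$$
Now (5) and (9) give
$$C^{n+1}<c\,(c^3/10)^n\,C^{\,5(n+1)/c+1/2-1/c}.$$
Equivalently,
$$\Big(\frac{10\,C^{1-5/c}}{c^3}\Big)^{n-1}\cdot\frac{10\,C^{3/2-9/c}}{c^4}<1.\tag{14}$$
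But both fractions in (14) are at least $1$, by Lemmas 4 and 5:

* If $c=10$, then $C\ge10^5$. The fractions are at least $\sqrt{10}$ and $1$.
* If $c=14$ or $18$, then $C\ge c^4$. Both fractions are at least $10\,c^{-4/7}>1$.
* If $c\ge22$, then $C\ge c^3$. Both fractions are at least $10\,c^{-16/c}\ge10\cdot22^{-8/11}$. This exceeds $1$ because $22^8<10^{11}$.

So three solutions cannot exist when $c$ is even and not a power of $2$. Together with Section 3, this proves the theorem. ∎
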